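\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{TA}{Theorem \ref{main}}
\newtheorem*{TB}{Corollary \ref{fail}}
\newtheorem*{TC}{Theorem \ref{four}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\delb}{\bar\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\title{Canonical rings of almost complex and almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

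\begin{document}

\begin{abstract}
The canonical ring of a compact K\"ahler manifold is finitely generated. This paper determines which rings appear once integrability is dropped. A graded algebra is the canonical ring of a compact almost K\"ahler manifold if and only if it is the section ring of a line bundle on a smooth projective variety, and compact almost complex manifolds give no further rings. In particular, finite generation fails for almost K\"ahler manifolds in every even dimension at least $18$. It holds for all compact almost complex $4$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The canonical ring is the basic birational invariant of a compact complex manifold. For projective manifolds it is finitely generated, by the theorem of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, and Fujino extended this to compact K\"ahler manifolds \cite{Fujino}. The K\"ahler condition cannot simply be removed, since Wilson found a compact complex fourfold whose canonical ring is not finitely generated \cite{Wilson}.

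In this paper we keep the symplectic form and remove integrability instead. We decide whether finite generation survives, by describing all the rings that occur.

Recall that an almost complex manifold $(X,J)$ of dimension $2n$ has a canonical bundle $K_X=\Lambda^{n,0}$, on which the $(n,1)$-component of $d$ defines an operator $\delb$. Following Chen and Zhang \cite{CZ1}, we write $H^0(X,K_X^m)$ for the kernel of the induced operator on the $m$-th tensor power. The \emph{canonical ring} is
\[R(X):=\bigoplus_{m\geq 0}H^0(X,K_X^m).\]
The manifold is \emph{almost K\"ahler} if $J$ is compatible with a symplectic form. For a line bundle $L$ on a projective variety $Y$, the \emph{section ring} is $R(Y,L):=\bigoplus_{m\geq0}H^0(Y,L^m)$. All manifolds below are smooth, connected and without boundary.

\begin{TA}
For a graded $\C$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is the canonical ring of a compact almost K\"ahler manifold.
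\item $R$ is the canonical ring of a compact almost complex manifold.
\item $R$ is the section ring of a line bundle on a smooth projective variety.
\end{enumerate}
\end{TA}

So a compatible symplectic form places no restriction on the canonical ring. The pathologies of linear series found by Zariski \cite{Zariski} and Cutkosky \cite{Cutkosky}, which cannot occur for the canonical bundle of a K\"ahler manifold, do occur in the almost K\"ahler setting.

\begin{TB}
\begin{enumerate}
\item[]
\item In every even dimension at least $18$ there is a compact almost K\"ahler manifold whose canonical ring is not finitely generated.
\item In every even dimension at least $20$ there is a compact almost K\"ahler manifold $X$ for which $\lim_{m\to\infty}m^{-3}\dim H^0(X,K_X^m)$ exists and is irrational.
\end{enumerate}
\end{TB}

The plurigenera of almost complex manifolds were introduced by Chen and Zhang in \cite{CZ1}, and almost K\"ahler examples were computed by Cattaneo, Nannicini and Tomassini \cite{CNT}. In \cite{CZ2}, Chen and Zhang showed that top Kodaira dimension forces integrability, and they gave a description, akin to an elliptic fibration, of $4$-manifolds of Kodaira dimension one. To our knowledge, finite generation has remained open both for almost K\"ahler manifolds and in dimension $4$. In the latter case the answer is positive, with no symplectic hypothesis.

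\begin{TC}
The canonical ring of any compact almost complex $4$-manifold is finitely generated.
\end{TC}

We do not determine the first dimension in which finite generation fails. Remark \ref{open} lists the cases left open.

The implication $(3)\Rightarrow(1)$ rests on a family of tori with negative Hodge bundle. This is also the mechanism of Wilson's example, which uses the non-K\"ahler families of Atiyah \cite{Atiyah}. We use instead Kuga's flat torus bundle \cite{Kuga}, with the orientation of its base reversed. Integrability is then lost, while the symplectic form, which is of Thurston's type \cite{Thurston}, persists.

The implication $(2)\Rightarrow(3)$ gives a description in the style of Demazure \cite{Demazure}. Its proof combines Siegel's counting argument \cite{Siegel} with a study of zero sets in codimension two. For the latter we use foliations by pseudoholomorphic discs, as Zhang does in \cite{Zhang}, together with Hironaka's idea of maximal contact.

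The paper has four further sections. Section \ref{SecPrelim} treats zeros of pseudoholomorphic sections, and Section \ref{SecRing} deduces the structure of section rings on compact manifolds. The almost K\"ahler examples are built in Section \ref{SecAK}, which completes the proof of Theorem \ref{main}. Section \ref{SecApp} contains the applications to finite generation.

\section{Pseudoholomorphic sections on almost complex manifolds}\label{SecPrelim}

Let $(X,J)$ be an almost complex manifold of dimension $2n$. A \emph{pseudoholomorphic bundle} is a complex vector bundle with an operator $\delb$, from sections to bundle-valued $(0,1)$-forms, that satisfies the Leibniz rule. Sections in its kernel are called \emph{pseudoholomorphic}. Examples are the bundles $\Lambda^{p,0}$ with $\delb\alpha=(d\alpha)^{p,1}$, pull-backs of holomorphic bundles by pseudoholomorphic maps, and tensor products of these. Dimensions and codimensions in $X$ are real.

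Let $\D$ be the unit disc. We use three standard facts.
\begin{enumerate}
\item[(D1)] Each point has arbitrarily small neighbourhoods $U'\subset U$ such that any $x,y\in U'$ are joined by a $J$-holomorphic disc $u:\overline\D\to U$ with $u(0)=x$ and $u(1/2)=y$. Here $|du|$ is bounded independently of $x$ and $y$.
\item[(D2)] For any complex line $\ell\subset T_xX$ there is a smooth chart $\D\times\B$ centred at $x$, with $\B\subset\R^{2n-2}$ a ball, in which the discs $\D\times\{b\}$ are $J$-holomorphic and $\D\times\{0\}$ is tangent to $\ell$.
\item[(D3)] A smooth map $G:\D\to\C^N$ with $|\delb G|\leq C|G|$ either vanishes identically or has isolated zeros of finite order.
\end{enumerate}
The first two follow from the inverse function theorem, by deforming affine discs in coordinates where $J$ is close to the standard structure. See \cite{NW}, and also \cite{Debalme} for (D1) and \cite[Lemma 3.10]{Zhang} for (D2). The third is the Carleman similarity principle \cite[Section 2.3]{MS}.

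We consider smooth maps $G:X\to\C^N$ which locally satisfy
\begin{equation}\label{ineq}
|\delb G|\leq C|G|.
\end{equation}

\begin{lem}\label{uc}
If $G\not\equiv0$ satisfies \eqref{ineq}, then $G$ has finite order at each point $x$, and its leading Taylor term is a holomorphic polynomial on $T_xX$. Its zero set lies in a countable union of submanifolds of codimension $2$.
\end{lem}

\begin{proof}
The set of points of infinite order is closed. It is open by (D1) and (D3), so it is empty. Let $P$ be the leading term at $x$, of degree $k$. By \eqref{ineq} the term of degree $k-1$ in $\delb G$ vanishes, so $P$ is holomorphic. If $k\geq1$, some derivative of order $k-1$ of a component of $G$ therefore has a non-zero complex linear differential at $x$. Near $x$, the zero set of this derivative is a submanifold of codimension $2$ containing all zeros of $G$ of order $k$.
\end{proof}

In a local frame, a pseudoholomorphic section is a vector $F$ with $\delb F=AF$. Let $F_j$ be the vector of all partial derivatives of $F$ of order at most $j$, in some local coordinates. The ideal generated by the components of $F_j$ is preserved by every vector field $\bar V$ of type $(0,1)$. This follows by induction on $j$ from $\bar VW=W\bar V+[\bar V,W]$. Hence $F_j$ satisfies \eqref{ineq}.

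By a \emph{divisor} in $X$ we mean a connected, locally closed, almost complex submanifold of codimension $2$. A zero $x$ of a section is \emph{regular} if, near $x$, the zero set is a divisor along which the order of vanishing is constant.

\begin{lem}\label{zeros}
Let $X$ be compact and let $t\neq0$ be a pseudoholomorphic section of a vector bundle, with zero set $Z$. The set $S\subset Z$ of non-regular zeros is closed and lies in a countable union of submanifolds of codimension $4$. Moreover, $Z\setminus S$ has finitely many components.
\end{lem}

\begin{proof}
It is clear that $S$ is closed. Let $x$ be a zero of order $k$, represent $t$ by $F$, and put $G=F_{k-1}$. Near $x$, the zeros of $G$ are the zeros of $t$ of order $k$. Some component $u$ of $G$ has a non-zero complex linear differential at $x$. Let $H=\{u=0\}$, a small connected submanifold through $x$.

Since $|\delb u|\leq C|G|$, the tangent spaces of $H$ are $J$-invariant up to an error $O(|G|)$. Let $A$ be the composite of $J|_{TH}$ with a smooth projection onto $TH$. Then $J_H=A(-A^2)^{-1/2}$ is an almost complex structure on $H$ near $x$, and it differs from $J$ by $O(|G|)$. Therefore $G|_H$ satisfies \eqref{ineq} with respect to $J_H$.

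If $G|_H\not\equiv0$, then by Lemma \ref{uc} the zeros of $t$ of order $k$ near $x$ lie in countably many submanifolds of codimension $2$ in $H$. If $G|_H\equiv0$, then $H$ is a divisor along which $F$ has order $k$. The leading terms of $F$ along $H$ are holomorphic and constant in the directions tangent to $H$. So $F=cu^k+O(|u|^{k+1})$ with $c$ nowhere zero, and $x$ is regular. This proves the first assertion.

For the second, take $x\in Z$ and a chart as in (D2), where the leading term of $t$ at $x$ does not vanish identically on $\ell$. After shrinking, $t$ has no zeros near $\partial\D\times\B$. By (D3), the projection $\pr:Z\cap(\D\times\B)\to\B$ is then proper with finite fibres. The closed set $\pr(S)$ has zero $(2n-3)$-dimensional measure, so its complement $\B'$ is dense and connected.

Let $E$ be a component of $(Z\setminus S)\cap(\D\times\B)$. The map $\pr|_E$ has regular points, because its fibres are finite. All of them have the same sign, because $E$ and the discs are almost complex. Thus $\pr|_E$ is proper of non-zero degree over $\B'$. It follows that every such $E$ meets one fixed disc $\D\times\{b\}$ with $b\in\B'$, and this disc contains finitely many zeros. Finitely many charts cover $Z$.
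\end{proof}

For a divisor $E$ and a pseudoholomorphic section $t\neq0$, set
\[\ord_E(t):=\min_{y\in E}\ord_y(t).\]
If this minimum is $k$, then Lemma \ref{uc}, applied to $F_k|_E$, shows that it is attained on a dense open subset of $E$. Hence $\ord_E$ does not change when $E$ is replaced by a connected open subset, and it is additive under tensor products. We identify two divisors if they define the same function $\ord_E$.

\begin{lem}\label{val}
Let $X$ be compact.
\begin{enumerate}
\item For any pseudoholomorphic section $t\neq0$ of a vector bundle, only finitely many divisors $E$ have $\ord_E(t)>0$.
\item Let $s,t\neq0$ be pseudoholomorphic sections of line bundles. If $\ord_E(s)\geq\ord_E(t)$ for a divisor $E$, then $s/t$ extends smoothly across a dense open subset of $E$. If this holds for all $E$, then $s/t$ extends to a pseudoholomorphic section on $X$.
\end{enumerate}
\end{lem}

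\begin{proof}
Let $Z$ and $S$ be as in Lemma \ref{zeros}. If $\ord_E(t)>0$, then $E\subset Z$ and $S\cap E$ is nowhere dense in $E$. So $E$ shares an open subset with a component of $Z\setminus S$, which proves (1).

For (2), take a chart $\D\times\B$ around a zero of $t$ as in the previous proof. Using the Cauchy transform, choose smooth frames which are holomorphic along each disc. Then $s$ and $t$ are smooth functions, holomorphic in the first variable.

By Sard's theorem, almost every disc avoids $S$ and meets $Z\setminus S$ transversally. At such an intersection point, lying on a component $E$, the restriction of $t$ to the disc has order exactly $\ord_E(t)$, and that of $s$ has order at least $\ord_E(s)$. Suppose the inequality holds for all components that meet the chart. Then, on almost every disc, $s/t$ is holomorphic and equals the Cauchy integral $g$ of its boundary values. The function $g$ is smooth on $\D\times\B$, so $s=gt$ everywhere, and $g$ is pseudoholomorphic by continuity.

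This gives the second statement. The first is clear if $\ord_E(t)=0$, and otherwise follows by taking a small chart around a point of $E\setminus S$.
\end{proof}

\begin{lem}\label{order}
Let $L$ be a pseudoholomorphic line bundle on a compact $X$. There is a constant $C$ such that $\ord_x(t)\leq Cm$ for all $x\in X$, all $m\geq1$ and all non-zero $t\in H^0(X,L^m)$.
\end{lem}

\begin{proof}
Fix metrics on $X$ and $L$. By (D1) and compactness there is $\delta>0$ such that points at distance less than $\delta$ are joined by discs $u$ with a uniform bound on $|du|$. The curvature of $u^*L$ is then uniformly bounded. So $u^*L$ has a holomorphic frame $e$ with $|\log|e||\leq C_1$, where $C_1$ does not depend on $u$.

Normalize $\sup|t|=1$ and let $k=\ord_x(t)$. Choose points $x=x_0,x_1,\dots,x_N$, with consecutive distances less than $\delta/2$, such that $|t(x_N)|=1$. The number $N$ is bounded independently of $x$ and $t$. Let $-a_j$ be the supremum of $\log|t|$ on the ball of radius $\delta/2$ around $x_j$.

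The Schwarz lemma, applied on discs centred at $x$, gives $a_0\geq k\log2-2C_1m$. Each disc centred at $x_j$ maps a subdisc of fixed radius into the $j$-th ball. So the three circles theorem gives $a_{j+1}\geq\vartheta a_j-2C_1m$ for a uniform $\vartheta\in(0,1)$. Since $a_N=0$, we obtain $k\leq Cm$.
\end{proof}

\section{Section rings in the compact case}\label{SecRing}

Let $X$ be compact and let $L$ be a pseudoholomorphic line bundle on it. Write $R=\bigoplus_{m\geq0}R_m$ with $R_m=H^0(X,L^m)$. By Lemma \ref{uc}, $R$ is a domain. By (D1) and the maximum principle, $R_0=\C$. Let $\K$ be the field of quotients $s/t$ of homogeneous elements of equal degree.

\begin{thm}\label{div}
Suppose $R\neq\C$, and let $d$ be the greatest common divisor of the degrees $m$ with $R_m\neq0$. Then $\K$ is the function field of a smooth projective variety $Y$, and there is a $\Q$-divisor $D$ on $Y$ such that
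\[\bigoplus_{m\geq0}R_{md}\cong\bigoplus_{m\geq0}H^0(Y,\lfloor mD\rfloor).\]
If $r=\dim_\C Y$, there are $r$ elements of $\K$ whose differentials are linearly independent on a dense open subset of $X$.
\end{thm}

\begin{proof}
Replacing $L$ by $L^d$, we assume $d=1$. Then there is a quotient $\tau$ of homogeneous elements which has degree one, and $R_m\subset\K\tau^m$ for all $m$.

\smallskip
\emph{Step 1: the field $\K$.} Choose $f_1,\dots,f_r\in\K$ with $df_1\wedge\dots\wedge df_r\not\equiv0$ and $r$ maximal. Write $f_i=t_i/t_0$ with $t_0,\dots,t_r\in R_a$. The form $t_0^2\,df_i$ extends to a pseudoholomorphic section of $\Lambda^{1,0}\otimes L^{2a}$. Hence
\[\eta:=t_0^{2r}\,df_1\wedge\dots\wedge df_r\]
is a non-zero pseudoholomorphic section of $\Lambda^{r,0}\otimes L^{2ra}$, and its zero set is nowhere dense.

Fix a point $x$ at which neither $t_0$ nor $\eta$ vanishes. For $t\in R_{ma}$, the maximality of $r$ shows that $d(t/t_0^m)$ lies in the complex span of the $df_i$ near $x$. So $t/t_0^m$ is there a holomorphic function of $f_1,\dots,f_r$. By Lemma \ref{order}, $t$ is determined by a jet of this function of order at most $Cm$. If $R_m\neq0$, then $R_m$ embeds in $R_{ma}$ by multiplication. Therefore
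\begin{equation}\label{growth}
\dim R_m\leq Cm^r\quad\text{for all }m\geq1.
\end{equation}

The $f_i$ are algebraically independent. Suppose that $s_1/s_0,\dots,s_q/s_0$, with $s_j\in R_{ba}$, are linearly independent over $\C(f_1,\dots,f_r)$. The products of $s_1,\dots,s_q$ with the monomials of degree $m$ in $t_0,\dots,t_r$ are then linearly independent in $R_{(m+b)a}$. Letting $m\to\infty$ in \eqref{growth} gives a bound on $q$ that does not depend on $b$. So $\K$ is a finite extension of $\C(f_1,\dots,f_r)$, and it has a smooth projective model $Y$ of dimension $r$.

If $r=0$, then $\tau\in R_1$ by Lemma \ref{val}, and $R=\C[\tau]$. From now on $r\geq1$.

\smallskip
\emph{Step 2: the valuations are divisorial.} Each divisor $E$ of $X$ defines a valuation $\ord_E$ on $\K$ with integer values. We extend it to rational $r$-forms on $Y$ by
\[\ord_E(g\,df_1\wedge\dots\wedge df_r):=\ord_E(g)+\ord_E(\eta)-2r\ord_E(t_0).\]
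If $y_1,\dots,y_r\in\K$ have $\ord_E(y_i)\geq0$, then they are smooth near a general point of $E$, by Lemma \ref{val}. Consequently $\ord_E(dy_1\wedge\dots\wedge dy_r)\geq0$.

Suppose $\ord_E$ is non-trivial on $\K$, and let $V$ be its centre on $Y$. Let $a_E(Y)$ be the order along $E$ of a generator of $K_Y$ at the generic point of $V$. By the previous paragraph, $a_E(Y)\geq0$.

We now follow Zariski's argument (cf.\ \cite[Lemma 2.45]{KM}). If $V$ has complex codimension $c\geq2$, take a smooth projective model $Y'$ which is the blow-up of $V$ over its generic point. At the new centre, a generator of $K_Y$ equals $y^{c-1}$ times a generator of $K_{Y'}$, where $y$ is a local equation of the exceptional divisor. Since $\ord_E(y)\geq1$, we get $a_E(Y')<a_E(Y)$. So after finitely many blow-ups the centre becomes a prime divisor $P$, and $\ord_E=e_E\ord_P$ on $\K$ for some integer $e_E>0$. If $a_E(Y)=0$, no blow-up is needed.

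Cover $Y$ by finitely many Zariski open sets on which $K_Y$ is trivial. Lemma \ref{val}(1) then shows that $a_E(Y)=0$ for all but finitely many $E$. Thus we may choose $Y$ so that every $\ord_E$ which is non-trivial on $\K$ has a prime divisor of $Y$ as its centre.

Let $\cP$ be the set of these prime divisors. For $P\in\cP$, let $d_P$ be the minimum of $\ord_E(\tau)/e_E$ over all $E$ with centre $P$. By Lemma \ref{val}(1), the minimum exists and $D_0=\sum_{P\in\cP} d_PP$ is a finite sum. If $\ord_E$ is trivial on $\K$, then $\ord_E(\tau)\geq0$, because $R\neq\C$. So Lemma \ref{val}(2) gives, for $f\in\K^*$,
\begin{equation}\label{crit}
f\tau^m\in R_m\iff \ord_P(f)+md_P\geq0\ \text{ for all }P\in\cP.
\end{equation}

\smallskip
\emph{Step 3: the remaining prime divisors are finite in number.} Let $\cQ$ be the set of prime divisors of $Y$ not in $\cP$. Fix an effective very ample divisor $A$ such that $A+N$ is base point free for every numerically trivial $N$. A divisor in the class $K_Y+(r+2)A_0$, with $A_0$ very ample, has this property \cite[Section 1.8]{Laz}.

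Quotients of elements of a single $R_m$ generate $\K$. Hence $D_0+D'$ is big for some effective $D'$ supported on $\cQ$. By Kodaira's lemma there are $b\geq1$ and $\varphi\in\K^*$ with $\dv\varphi+b(D_0+D')\geq A$. Put $\theta=\varphi\tau^b$. By \eqref{crit},
\begin{equation}\label{theta}
g\theta^\ell\in R_{\ell b}\quad\text{whenever }\dv g+\ell A\geq0\text{ along every }P\in\cP.
\end{equation}
In particular $\theta\in R_b$.

Suppose $\cQ$ is infinite. Since the N\'eron--Severi group has finite rank, there are numerically equivalent effective divisors $N,N'\neq0$, supported on $\cQ$ and without common components. Fix a component $Q$ of $N$. For each $j\geq1$ there is $g_j\in\K^*$ such that $\dv g_j+A+j(N-N')$ is effective and does not contain $Q$. By \eqref{theta}, the elements $g_j\theta$ lie in $R_b$. The $g_j$ have distinct orders along $Q$, so they are linearly independent. This contradicts \eqref{growth}, and so $\cQ$ is finite.

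\smallskip
\emph{Step 4: poles along $\cQ$ grow at most linearly.} Let $g\theta^m\in R_{mb}$ with $m\geq1$, and suppose that $g$ has polar divisor $N\neq0$. Take $\ell=mk$ with $k$ large, and consider the spaces
\[V_j=\sum_{i=0}^j g^iH^0(Y,\ell A)\subset H^0(Y,\ell A+jN),\qquad 0\leq j\leq k.\]
For $h\in H^0(Y,\ell A)$ and $i\leq k$ we have $hg^i\theta^{2\ell}=(h\theta^\ell)(g\theta^m)^i\theta^{m(k-i)}$. So $V_k\theta^{2\ell}\subset R_{2\ell b}$.

Restriction to the scheme $N$ kills $V_{j-1}\subset H^0(Y,\ell A+jN)$. Also $g$, viewed as a section of $\OO(N)$, is not a zero divisor on $N$. Therefore $\dim V_j/V_{j-1}$ is at least the rank of the restriction $H^0(Y,\ell A)\to H^0(N,\ell A)$. As $\ell\to\infty$, this rank is asymptotic to $(N\cdot A^{r-1})\,\ell^{r-1}/(r-1)!$. Summing over $j$ and comparing with \eqref{growth} gives
\[N\cdot A^{r-1}\leq C'm,\]
with $C'$ independent of $g$ and $m$.

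Apply this to the $b$-th power of a non-zero element $f\tau^m\in R_m$, that is, to $g=f^b/\varphi^m$. We obtain an integer $c$, independent of $f$ and $m$, such that $\ord_Q(f)\geq-cm$ for all $Q\in\cQ$. By \eqref{crit}, the divisor $D=D_0+c\sum_{Q\in\cQ}Q$ satisfies $R_m=H^0(Y,\lfloor mD\rfloor)\,\tau^m$ for all $m$.
\end{proof}

The denominators can be removed at the cost of enlarging $Y$.

\begin{cor}\label{line}
The ring $R$ is the section ring of a line bundle on a smooth projective variety.
\end{cor}

\begin{proof}
If $R=\C$, take $\OO(-1)$ on $\PP^1$. Otherwise take $(Y,D)$ and $d$ from Theorem \ref{div}, and pass to $Y\times\PP^1$ with the $\Q$-divisor
\[\tfrac1d\big(D\times\PP^1+Y\times\{0\}-Y\times\{\infty\}\big).\]
If $d\nmid m$, the round-down of its $m$-th multiple has negative degree on $\PP^1$ and so has no sections. Hence we may assume that $R=\bigoplus_m H^0(Y,\lfloor mD\rfloor)$. Pulling back to a log resolution, we may also assume that $D$ has simple normal crossing support.

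Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM} gives a finite Galois cover $\nu:\tilde Y\to Y$, with abelian group $G$, such that $\tilde Y$ is smooth and $\nu^*D$ is integral. Then $R=R(\tilde Y,\nu^*D)^G$. Let $G$ act freely by translations on an abelian variety $T$. The quotient $(\tilde Y\times T)/G$ is smooth and projective. The invariant divisor $\nu^*D\times T$ descends to it, and its section ring is $R$.
\end{proof}

\section{Almost K\"ahler manifolds with prescribed canonical ring}\label{SecAK}

In this section we realize every section ring. The only non-integrable ingredient is the following manifold, whose relative canonical bundle over $\PP^1$ is negative.

\begin{prop}\label{block}
There are a compact almost K\"ahler manifold $M$ of dimension $14$, a surjective pseudoholomorphic map $p:M\to\PP^1$ and an integer $k\geq3$ such that:
\begin{enumerate}
\item Outside finitely many values, $p$ is a submersion whose fibres are complex tori.
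\item $K_M\cong p^*\OO(-k)$ as pseudoholomorphic line bundles.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be an order in an indefinite division quaternion algebra over $\Q$. We view it as a lattice in $M_2(\R)=\R^2\oplus\R^2$. Let $\Gamma\subset SL_2(\R)$ be a torsion-free subgroup of finite index in its group of units of norm one. The group $\Gamma$ is cocompact, and by left multiplication it preserves $\Lambda$ and the form $dx_1\wedge dy_1+dx_2\wedge dy_2$.

Identify the upper half-plane $\mathbb H$ with the space of complex structures on $\R^2$ compatible with $dx\wedge dy$, so that $z\in\mathbb H$ has $(1,0)$-form $dx+z\,dy$. Then
\[W_0=\Gamma\backslash\big(\mathbb H\times M_2(\R)/\Lambda\big)\longrightarrow \Sigma=\Gamma\backslash\mathbb H\]
is a flat bundle of symplectic $4$-tori, with a compatible complex structure on each fibre. Passing to a subgroup, we assume that $\Sigma$ has genus $h\geq4$.

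Let $\lambda\to\Sigma$ be the line bundle of translation invariant $(2,0)$-forms on the fibres. The stabilizer $SO(2)$ of a point of $\mathbb H$ acts with weight $\pm2$ on the fibre of $\lambda$, as it does on the tangent plane. So $\lambda$ has degree $\pm(2h-2)$. Orient $\Sigma$ so that
\[\deg\lambda=2-2h,\]
and choose a hyperelliptic complex structure inducing this orientation. Call the resulting curve $C$. Let $\iota$ be its hyperelliptic involution and $q:C\to\PP^1$ the quotient map.

Set $W=W_0\times_C\iota^*W_0$. The flat connection splits $TW$. We give $W$ the almost complex structure which is that of $C$ horizontally and that of the fibres vertically. It is compatible with the sum of an $\iota$-invariant area form on $C$ and the fibrewise symplectic form, and the latter is closed because the bundle is flat. The involution $(c,w,w')\mapsto(\iota c,w',w)$ preserves both structures.

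Let $\zeta$ be a holomorphic coordinate on $C$. In flat coordinates, the $(1,0)$-forms of $W$ are spanned by $d\zeta$ and $\theta_j=dx_j+z_j\,dy_j$ for $1\leq j\leq4$, where the $z_j$ are smooth functions of $\zeta$. We have
\[d\theta_j=dz_j\wedge\frac{\theta_j-\bar\theta_j}{z_j-\bar z_j}.\]
Hence the form $\Omega=d\zeta\wedge\theta_1\wedge\dots\wedge\theta_4$ satisfies
\[\delb\Omega=\sum_{j=1}^4\frac{\delb z_j}{z_j-\bar z_j}\wedge\Omega.\]
The coefficient is pulled back from $C$. The terms with $j=1,2$ define a $\delb$-operator on $\lambda$, which is a holomorphic structure since $C$ is a curve. The other two terms define its pull-back by $\iota$. Thus $K_W$ is the pull-back of the holomorphic line bundle
\[K_C\otimes\lambda\otimes\iota^*\lambda\cong q^*\OO(h-1)\otimes q^*\OO(2-2h)=q^*\OO(1-h).\]

The involution of $W$ induces a holomorphic lift of $\iota$ to $q^*\OO(1-h)$. This lift differs from the tautological one by a constant $\epsilon=\pm1$. Let $T$ be an elliptic curve and $v_0\in T$ a point of order two. Act on $T\times T$ by $(u,v)\mapsto(\epsilon u,v+v_0)$. This action is free, and it multiplies $du\wedge dv$ by $\epsilon$. Therefore
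\[M=(W\times T\times T)/(\mathbb Z/2)\]
is an almost K\"ahler manifold, and the isomorphism above descends to $K_M\cong p^*\OO(1-h)$, where $p$ is induced by $q$. Away from the branch values of $q$, the map $p$ is a submersion whose fibres are complex tori. Take $k=h-1$.
\end{proof}

\begin{thm}\label{realize}
Let $L$ be a line bundle on a smooth projective variety $Y$ of complex dimension $r\geq1$. For every $n\geq r+7$ there is a compact almost K\"ahler manifold $X$ of dimension $2n$ with $R(X)\cong R(Y,L)$.
\end{thm}

\begin{proof}
Take $M$, $p$ and $k$ from Proposition \ref{block}. After multiplying $M$ by elliptic curves, we may assume that it has dimension $2(n-r)$. We write line bundles additively and omit pull-backs. Since $k\geq3$, we can choose a very ample $H$ on $Y$ such that
\[N:=L-K_Y+(k-2)H\]
is also very ample.

Let $Y_1\to Y$ be the blow-up of the base locus of a general pencil in $|H|$. Let $F$ be the exceptional divisor, which is zero if $r=1$, and let $f:Y_1\to\PP^1$ be the resulting map. Then $K_{Y_1}=K_Y+F$ and $f^*\OO(1)=H-F$.

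Let $Y_2\subset Y_1\times\PP^2$ be a general member of the base point free system $|N\boxtimes\OO(3)|$. It is smooth, it maps onto $Y_1$ with connected fibres, and $K_{Y_2}=K_Y+F+N$. We keep the name $f$ for the map $Y_2\to\PP^1$.

After composing $p$ with an automorphism of $\PP^1$, the maps $f$ and $p$ have no common critical value. Then
\[X:=\{(y,x)\in Y_2\times M: f(y)=p(x)\}\]
is a compact almost complex submanifold of $Y_2\times M$ of dimension $2n$. The product symplectic form restricts to a compatible form on $X$. The projection $\pi:X\to Y_2$ has connected fibres, so $X$ is connected.

The submanifold $X$ is the transverse zero set of a pseudoholomorphic section of $f^*\OO(1)\otimes p^*\OO(1)$. In holomorphic frames on $\PP^1\times\PP^1$, this section is a function $u$ with $du$ of type $(1,0)$. Since $d(du\wedge\beta)=-du\wedge d\beta$, the usual adjunction isomorphism commutes with $\delb$. It gives
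\begin{align*}
K_X&\cong\pi^*\big(K_{Y_2}+(2-k)f^*\OO(1)\big)\\
&=\pi^*\big(K_Y+F+N-(k-2)(H-F)\big)=\pi^*\big(L+(k-1)F\big).
\end{align*}

Outside finitely many fibres of $f$, the map $\pi$ is a submersion whose fibres are complex tori. A pseudoholomorphic section of $K_X^m$ is constant along these tori. So it descends to a bounded holomorphic section of $m(L+(k-1)F)$ on a Zariski open subset of $Y_2$, and this extends to all of $Y_2$. By Lemma \ref{uc}, the original section is the pull-back of the extension. Therefore
\[H^0(X,K_X^m)=H^0\big(Y_2,m(L+(k-1)F)\big)=H^0\big(Y_1,m(L+(k-1)F)\big)=H^0(Y,mL).\]
The second equality holds because $Y_2\to Y_1$ has connected fibres, and the third because $F$ is effective and exceptional. All these identifications respect products.
\end{proof}

\begin{thm}\label{main}
For a graded $\C$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is the canonical ring of a compact almost K\"ahler manifold.
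\item $R$ is the canonical ring of a compact almost complex manifold.
\item $R$ is the section ring of a line bundle on a smooth projective variety.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is Corollary \ref{line} with $L=K_X$. For $(3)\Rightarrow(1)$ apply Theorem \ref{realize}, after replacing the variety by its product with $\PP^1$ if it is a point.
\end{proof}

\section{Applications}\label{SecApp}

We now compare the two halves of Theorem \ref{main} with the K\"ahler case.

\subsection{Failure of finite generation}

\begin{cor}\label{fail}
\begin{enumerate}
\item[]
\item In every even dimension at least $18$ there is a compact almost K\"ahler manifold whose canonical ring is not finitely generated.
\item In every even dimension at least $20$ there is a compact almost K\"ahler manifold $X$ for which $\lim_{m\to\infty}m^{-3}\dim H^0(X,K_X^m)$ exists and is irrational.
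\end{enumerate}
\end{cor}

\begin{proof}
Zariski constructed a line bundle on a smooth projective surface whose section ring is not finitely generated \cite{Zariski}. Cutkosky constructed a big line bundle $L$ on a smooth projective threefold whose volume $\lim 6m^{-3}h^0(L^m)$ is irrational \cite{Cutkosky}. Both examples are presented in \cite[Section 2.3]{Laz}. Apply Theorem \ref{realize} with $r=2$ and with $r=3$.
\end{proof}

\subsection{Finite generation in dimension four}

\begin{prop}\label{extreme}
Let $X$ be a compact almost complex manifold of dimension $2n$, and let $r$ be the transcendence degree of the field $\K$ associated with $K_X$. Then $r\leq n$. If $r\leq1$ or $r=n$, then $R(X)$ is finitely generated.
\end{prop}

\begin{proof}
We may assume $R(X)\neq\C$. The last assertion of Theorem \ref{div} gives $r\leq n$. If $r=0$, then $R(X)$ is a polynomial ring in one variable. If $r=1$, then $Y$ is a curve, and $\deg D>0$ because the sections generate $\K$. So $D$ is ample and its ring is finitely generated.

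If $r=n$, then elements of $\K$ provide $J$-holomorphic coordinates on a dense open set. As in \cite{CZ2}, the Nijenhuis tensor vanishes there, and hence everywhere. Then $X$ is a Moishezon manifold, so it is bimeromorphic to a projective manifold with the same canonical ring. This ring is finitely generated by \cite{BCHM}.
\end{proof}

For $n=2$ these cases cover every value of $r$, and we obtain:

\begin{thm}\label{four}
The canonical ring of any compact almost complex $4$-manifold is finitely generated.
\end{thm}

\begin{rmk}\label{open}
For general almost complex manifolds, Wilson's example \cite{Wilson} and its products with tori show that finite generation fails in every even dimension at least $8$. By Proposition \ref{extreme}, the only undecided case is dimension $6$ with $r=2$. For almost K\"ahler manifolds our results leave dimensions $6$ to $16$ undecided, and we do not claim that the bound $18$ is optimal.
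\end{rmk}

\end{document}
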